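\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Energy barriers and relaxation times in the strong pinning model of charge and spin density waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time relaxation of the one-dimensional strong pinning model, with no cluster or renormalization group approximation. The distribution of energy barriers has a Poisson-like tail rather than an exponential one, and there is no glass transition. At every temperature the pinning energy relaxes as $t^{-1/2}$, up to a maximal time proportional to the square of the length of the chain. The prefactor of this time is doubly exponential in $1/T$, and we obtain the exact constant in the exponent.
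\end{abstract}

\section{Introduction}

Below about $0.5$~K, heat relaxation in charge and spin density wave compounds involves a broad spectrum of times. It depends on the duration of the heat pulse until this duration exceeds a maximal time $\tau_{\max}$ \cite{review}. Ageing is then said to be interrupted \cite{Bouchaud}.

Larkin \cite{Larkin} and Ovchinnikov et al.\ \cite{Ovch} traced the slow response to metastable states of single strong pinning impurities. M\'elin, Biljakovi\'c, Lasjaunias and Monceau \cite{review,EPJB1,EPJB2} treated collective effects in two approximate ways. A model of rigid clusters gives exponentially distributed barriers and a glass transition, which they regard as an artifact. A numerical renormalization group gives a power-law spectrum and interrupted ageing. For weak disorder, Glatz, Kumar and Li \cite{GKL} obtained an Arrhenius mobility from a scaling argument and simulations. Later experiments \cite{Sahling} were fitted with Gaussian barrier distributions. To our knowledge, neither the barrier distribution nor the relaxation spectrum has been derived from the Hamiltonian itself. We derive the tails of both.

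Several ideas are borrowed. Rare barriers are known to control the motion of a single particle in one dimension \cite{LDV}, and their statistics have been found by the optimal fluctuation method \cite{LV}. Bounding relaxation times by paths in configuration space goes back to \cite{HKS}, and our use of ordered configurations is in the spirit of the no-passing rule \cite{Middleton}. The martingale decomposition is due to Lu and Yau \cite{LY}. Diffusive gaps and power-law decay are known for homogeneous conservative lattice systems with product equilibrium measures \cite{Caputo,JLQY}. Those results do not cover a chain in which the local pinning is random and unbounded.

\section{Model and results}

Up to a constant, the Hamiltonian of \cite{review} is
\begin{equation}
H=\frac K2\int_0^L\varphi'^2dy+U,\qquad
U=w\int_0^L(1-\cos\varphi)\,dy+\sum_iV_i\,[1-\cos\theta(y_i)],
\end{equation}
with $K=\hbar v_F/2\pi$, $w\ge0$ and $\theta(y)=\varphi(y)+Qy-\pi$. The positions $y_i$ form a Poisson process of density $x$. The strengths $V_i\ge0$ are independent and identically distributed, and $0<V<\infty$ is the upper end of their support. This includes the uniform distribution used in \cite{EPJB2}. We take $L$ integer, fix $\varphi(0)=\pi$ and leave the other end free. Cell $k$ is the interval $[k-1,k]$. A \emph{pinned line} is a configuration with constant $\theta\in2\pi\Z$.

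Disorder averages are written $\E$. Thermal averages $\av\cdot$, $\Var$ and $\Cov$ refer to the Gibbs measure. This measure has density proportional to $e^{-U/T}$ with respect to Brownian motion of variance $T/K$ per unit length. The dynamics is the usual overdamped one, $\partial_t\varphi=-\delta H/\delta\varphi+\zeta$, where $\zeta$ is white noise of variance $2T$. Its longest relaxation time is
\begin{equation}\label{tau}
\tau_{\max}=\sup_F\frac{\Var F}{T\av\Gamma},\qquad
\Gamma_I=\int_I\Big(\frac{\delta F}{\delta\varphi(y)}\Big)^2dy,\qquad \Gamma=\Gamma_{[0,L]}.
\end{equation}
It suffices to consider smooth Lipschitz functions $F$ of finitely many averages of $\varphi$. Every equilibrium correlation decays at least as fast as $e^{-t/\tau_{\max}}$, so ageing of the linear response stops beyond $\tau_{\max}$.

We study three quantities: (i) the largest barrier, (ii) $\tau_{\max}$, and (iii) the spectrum of relaxation times of the energy. The first two are governed by the function
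\begin{equation}
S(\lambda)=2\sqrt{\hbar v_F\,x\,M(\lambda)/V},\qquad M(\lambda)=\E\,e^{2\lambda V_i}.
\end{equation}

The barrier of a configuration $\varphi$ is the least increase of energy above $H(\varphi)$ needed on a continuous path from $\varphi$ to a ground state. Let $B$ be its supremum over $\varphi$.

\begin{theorem}\label{T1}
For fixed $L$ and $E\to\infty$,
\[
\ln{\rm Prob}(B>E)=-\max_{\lambda\ge0}\,[\lambda E-S(\lambda)]+o(E).
\]
The leading term is $-(E/V)\ln E$. If all $V_i=V$, then
\[
\ln{\rm Prob}(B>E)=-\frac EV\Big[\ln\frac E{E_*}-1\Big]+o(E),\qquad E_*=2\sqrt{\hbar v_FxV}.
\]
\end{theorem}

\begin{theorem}\label{T2}
For every $T>0$ there are non-random numbers $a_\pm(T)\in(0,\infty)$ such that, almost surely,
\[
a_-\le\liminf_{L\to\infty}\tau_{\max}/L^2\le\limsup_{L\to\infty}\tau_{\max}/L^2\le a_+ .
\]
As $T\to0$, both satisfy $\ln a_\pm=(1+o(1))\,S(1/T)$. If all $V_i=V$, this reads
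\[
\tau_{\max}=L^2\exp\Big[\big(2\sqrt{\hbar v_Fx/V}+o(1)\big)\,e^{V/T}\Big].
\]
\end{theorem}

Let $O$ be the pinning energy of the impurities in the middle cell $\lfloor L/2\rfloor$. Write $\Cov(O(t),O(0))=\int e^{-t/\tau}\nu(d\tau)$, and let $W(\tau)=\nu((\tau,\infty))$ be the weight of the relaxation times above $\tau$.

\begin{theorem}\label{T3}
Let $Q\ne0$ and $T>0$. There are $c,C>0$ independent of $L$ such that
\[
c\,\tau^{-1/2}\le\E\,W(\tau)\le C\tau^{-1/2}\qquad(1\le\tau\le cL^2).
\]
The same bounds hold for $\E\Cov(O(\tau),O(0))$. The upper bounds hold for all $\tau>0$ and all $Q$.
\end{theorem}

Below, $c$ and $C$ are positive constants that may change from line to line. They do not depend on $T$ or $\lambda$, except in section~\ref{sec:spec}.

\section{Energy barriers}

An upper bound on barriers comes from dragging a well-chosen soliton through arbitrary disorder. A lower bound comes from a well-chosen cluster of impurities. The two bounds will coincide.

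\subsection{The optimal soliton}

For $\lambda>0$ let $\kappa(y)$ decrease from $2\pi$ to $0$ according to
\[
\tfrac12\lambda K\kappa'^2=x\,M\big(\lambda\sin^2(\kappa/2)\big),\qquad\kappa(0)=\pi,
\]
and be constant on either side. Since $M(\lambda)\ge e^{2\lambda\E V_i}$, its width $\int d\kappa/|\kappa'|$ is bounded uniformly in $\lambda$. Also $|\kappa'|\le C\lambda^{-1/2}e^{\lambda V}$. Let $\omega_t$ be the configuration with $\theta(y)=\kappa(y-t)$. On a bounded interval its energy is at most $h(t)+C$, where
\[
h(t)=\frac K2\int\kappa'^2dy+\sum_iV_i[1-\cos\kappa(y_i-t)]
\]
and the sum runs over the impurities of the whole line.

Let $N$ count the impurities in a fixed bounded interval, and let $0<\eta\le1$. The exponential formula for Poisson processes gives
\begin{equation}\label{kink}
\ln\E\,e^{\eta N+\lambda h(t)}\le C+e^\eta\lambda K\!\int\!\kappa'^2dy .
\end{equation}
Moreover, as $\lambda\to\infty$,
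\begin{equation}\label{laplace}
\lambda K\!\int\!\kappa'^2dy=\sqrt{2\lambda Kx}\int_0^{2\pi}\!M\big(\lambda\sin^2\tfrac s2\big)^{1/2}ds\sim\sqrt{\frac{8\pi KxM(\lambda)}V}=S(\lambda).
\end{equation}
To see this, put $s=\pi+u/\sqrt\lambda$ and use $M(\lambda-v)/M(\lambda)\to e^{-2Vv}$. For large $\lambda$ and $0\le v\le\lambda$ this ratio is at most $e^{-Vv}$, by convexity of $\ln M$, so dominated convergence applies.

\subsection{The optimal cluster}

\begin{lemma}\label{cluster}
Fix $\epsilon>0$. For large $\lambda$ there is a set of impurity configurations in a cell, called strong clusters, with $n\asymp S(\lambda)$ impurities and probability $p$ satisfying
\begin{equation}\label{p}
\ln p\ge-\lambda E_\lambda+(1-\epsilon)S(\lambda).
\end{equation}
Here $E_\lambda\asymp S(\lambda)$ is continuous in $\lambda$. There is also a probability density $\rho\le Cn$, supported within $C/n$ of the centre of the cell, with the following property. Whenever $\bar\theta=\int\rho\,\theta$ is within $n^{-1/2}$ of $\pi+2\pi\Z$, the pinning energy of a strong cluster is at least
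\[
E_\lambda-C-\tfrac12{\cal Q}(\varphi).
\]
The quadratic form ${\cal Q}\ge0$ obeys ${\cal Q}\le(1-c)K\int\varphi'^2$, and the Brownian average of $e^{{\cal Q}/2T}$ is at most $C$.
\end{lemma}

\begin{proof}
Define $r(s)=e^{-u^2}$, where $du/ds=e^{-u^2/2}$ and $u(0)=0$. Then
\[
\int r(1-\ln r)\,ds=\int(1+u^2)e^{-u^2/2}du=\sqrt{8\pi}.
\]
In the variable $u$, the Gaussian Poincar\'e inequality becomes
\begin{equation}\label{gp}
\min_b\int r\,(f-b)^2ds\le\int f_s^2\,ds .
\end{equation}
Let $r_\eta=(1-\eta)r$ for $|s|\le1/\eta$, and $r_\eta=0$ elsewhere. Put $n_0=S(\lambda)/\sqrt{8\pi}$ and $a=K/(Vn_0)$, so that $xaM(\lambda)=n_0$. Let $s$ be the distance from the centre of the cell in units of $a$, and take $\rho\propto r_\eta$.

Cut $[-1/\eta,1/\eta]$ into intervals $I_\alpha$ of length $\delta$. We require exactly $n_\alpha=\lfloor n_0\int_{I_\alpha}r_\eta\rfloor$ impurities in $I_\alpha$, and no others in the cell. Let $v_\lambda$ be the mean of $V_i$ under the tilted weight $e^{2\lambda V_i}/M(\lambda)$, and set $E_\lambda=2n_0v_\lambda\int r_\eta-n_0^{2/3}$. We also require
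\[
E_\lambda\le2\sum V_i\le E_\lambda+2n_0^{2/3}.
\]
By Chebyshev's inequality under the tilted law, this has probability at least $\frac12M^ne^{-\lambda(E_\lambda+2n_0^{2/3})}$. Stirling's formula and the concavity of $r(1-\ln r)$ give
\[
\ln p+\lambda E_\lambda\ge\sum_\alpha\ln\frac{(n_0\delta)^{n_\alpha}}{n_\alpha!}-o(n_0)\ge n_0\int r_\eta(1-\ln r_\eta)\,ds-o(n_0).
\]
This is (\ref{p}) if $\eta$ is small.

Let $f=\varphi-\int\rho\varphi$. It vanishes somewhere on the support of $\rho$, so $f^2$ varies on each $I_\alpha$ by at most $C\sqrt\delta\int f_s^2$. For small $\delta$, (\ref{gp}) therefore yields
\[
V\sum_if(y_i)^2\le Vn_0(1-\eta/2)\int f_s^2ds=(1-\eta/2)K\int\varphi'^2dy .
\]
Under the hypothesis on $\bar\theta$ we have $\theta(y_i)-\pi=f(y_i)+O(n^{-1/2})$ modulo $2\pi$. Now use $1-\cos\theta\ge2-(\theta-\pi)^2/2$. The energy bound follows with ${\cal Q}=(1+\eta/4)V\sum_if(y_i)^2$.

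Relative to $K\int\varphi'^2$, the eigenvalues of ${\cal Q}$ are at most $1-\eta/4$. Their sum is the Brownian mean of ${\cal Q}/T$, which is $O(na)=O(1)$. The Gaussian determinant giving the average of $e^{{\cal Q}/2T}$ is thus bounded.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Constants may here depend on $L$. A pinned line has energy at most $C$, and hence so does a ground state $\varphi_0$.

As $t$ crosses the chain, $\omega_t+2\pi m$ rises from one pinned line to the next. Repeating this for successive integers $m$ gives a continuous family $\omega$ that rises from $-\infty$ to $+\infty$. The path $\max(\varphi,\min(\omega,\varphi_0))$ leads from $\varphi$ to $\max(\varphi,\varphi_0)$. The path $\max(\varphi_0,\min(\omega,\varphi))$, run backwards, then leads to $\varphi_0$. At each point the energy density is that of $\varphi$, $\varphi_0$ or $\omega$, and all three are non-negative. Hence
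\[
B\le\max_th(t)+C,
\]
with $t$ in a bounded interval. The function $h$ is Lipschitz with constant $VN\sup|\kappa'|$, where $N$ counts the impurities near the chain. Therefore $e^{\lambda\max h}\le C_\eta e^{C\lambda+\eta N}\int e^{\lambda h}dt$. Equations (\ref{kink}) and (\ref{laplace}) give
\[
\ln\E e^{\lambda B}\le(1+o(1))S(\lambda).
\]
At the maximizer of $\lambda E-S(\lambda)$ we have $S(\lambda)\sim E/V$, so Markov's inequality proves the upper bound.

For the lower bound, let cell $1$ hold a strong cluster and let the rest of the chain be empty. This has probability at least $cp$. All ground states have $|\theta|\le C$. For a sufficiently large constant $m$, take a configuration of energy at most $C$ with $\theta=2\pi m$ on the cluster. Any path from it to a ground state crosses $\bar\theta\in\pi+2\pi\Z$. There $H\ge E_\lambda-C$ by Lemma~\ref{cluster}. Choosing $\lambda$ with $E_\lambda=E+C$, we get
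\[
\ln{\rm Prob}(B>E)\ge-[\lambda E-S(\lambda)]-\epsilon S(\lambda)-o(E).
\]
Since $S(\lambda)\sim E/V$ as $\epsilon\to0$ and $E\to\infty$, the theorem follows. \qed

\section{Moving a soliton at finite temperature}

Let $N_k-1$ be the number of impurities within distance $10$ of the point $k$. The letter $P$ stands for any quantity $C(T+1/T)^C$. We use two kinds of local bounds,
\[
c_k=e^{C_TN_k},\qquad e_k=e^{PN_k^{3/4}},
\]
where $C_T$ depends arbitrarily on $T$, and $C_T$ and $P$ may increase from line to line. Both have all their moments finite. Factors $e_k$ will be negligible on the scale $e^{S(1/T)}$. Factors $c_k$ are not, and must be kept out of the leading term.

If cell $k$ holds $n$ impurities, cut it into $J=\lceil\sqrt{1+n}\,\rceil$ equal parts. One part holds at most $J$ impurities. Call the first such part $[p_k-b_k,p_k+b_k]$, and call $p_k$ a node. Set $p_0=0$ and $p_{L+1}=L$. The ramp $s_k$ rises linearly from $0$ to $1$ on $[p_k,p_k+b_k]$ and is constant elsewhere; we put $s_{L+1}=0$. Let $\av\cdot_k$ be the thermal average given $\varphi$ on $[0,p_k]$. Let $\Lambda_k=[p_k,p_{k+2}]$ for $k<L$, and $\Lambda_L=[p_L,L]$.

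Multiplying a measure by a weight between $e^{-A}$ and $1$ multiplies its Poincar\'e constant by at most $e^A$ \cite{HS}. We apply this to Brownian motion or to a Brownian bridge. If $\bar F_k$ is the mean of $F$ given $\varphi$ outside $\Lambda_k$, we obtain
\begin{equation}\label{HS}
\av{(F-\bar F_k)^2}_k\le c_k\av{\Gamma_{\Lambda_k}}_k .
\end{equation}
The same bound holds for a single segment between nodes.

\begin{lemma}\label{dens}
(a) For $1\le k\le L$, the partition function $Z_k(u)$ of $[p_k,L]$ with $\varphi(p_k)=u$ obeys $\max Z_k\le e_k\min Z_k$.

(b) Given $\varphi(p_k)=a$, the density of the path on $[p_k,p_{k+1}]$ with respect to Brownian motion lies between $1/c_k$ and $e_ke^{-U_k/T}$. Here $U_k$ is the potential energy of this segment.

(c) For $k<L$, the conditional density $q$ of $\varphi(p_{k+1})$ obeys $q\ge1/e_k$ on $[a,a+2\pi]$, and $\sum_mq(u+2\pi m)\le e_k$. The sequence $m\mapsto q(u+2\pi m)$ is log-concave.
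\end{lemma}

\begin{proof}
Write $N=N_k$. The function $Z_k$ is $2\pi$-periodic. On $[p_k,p_k+b_k]$ the potential energy is at most $C\sqrt N$, and the heat kernel on the circle lies between $1/e_k$ and $e_k$. This gives (a).

Let $G(a,u)$ be the Brownian kernel of the segment weighted by $e^{-U_k/T}$, and let $|u-a|\le2\pi$. Consider a path that goes from $a$ to the nearest pinned line within a length $b_k$, follows that line, and goes to $u$ within the last $b_{k+1}$. Its elastic energy is at most $C\sqrt N$. In the tube of width $N^{-1/4}$ around it, $U_k\le C\sqrt N$. By the Cameron--Martin formula and the small-ball estimate for the Brownian bridge, this tube has weight at least $e^{-P\sqrt N}$. Thus $G(a,u)\ge1/e_k$. For $k=0$ the first piece of the path is not needed. For $k=L$ we omit the last piece and get $Z_L\ge1/e_L$.

The density in (b) is $e^{-U_k/T}Z_{k+1}(\varphi(p_{k+1}))/Z_k(a)$, and $q(u)=G(a,u)Z_{k+1}(u)/Z_k(a)$. The bounds in (b) and (c) follow from (a) and from the bound on $G$.

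Finally, a path from $a$ to $u+2\pi$ must cross a path from $a+2\pi$ to $u$. Exchanging the two at their first crossing \cite{KM} and using periodicity gives $G(a,u)^2\ge G(a,u+2\pi)G(a,u-2\pi)$.
\end{proof}

The next lemma bounds the cost of carrying a $2\pi$ step from one node to the next. We take $\lambda=1/T$ in the definition of $\kappa$.

\begin{lemma}\label{sweep}
For $1\le k<L$,
\[
\big\langle|F(\varphi+2\pi s_k)-F(\varphi+2\pi s_{k+1})|\big\rangle_k^2\le R_k\av{\Gamma_{\Lambda_k}}_k,\qquad
R_k=e_k\int_{k-C}^{k+C}e^{h(t)/T}dt .
\]
\end{lemma}

\begin{proof}
\emph{Discretization.} Write $N=N_k$. Put mesh points at the ends of $\Lambda_k$, at the ends of the two ramps, and at every $\lceil N^{1/3}\rceil$-th impurity. This gives $D\le CN^{2/3}$ intervals, of lengths $l_\alpha$. For a function $\chi$, let $\xi_\alpha(\chi)$ be its increment on interval $\alpha$ divided by $\sqrt{Tl_\alpha/K}$. If $\chi$ is polygonal, its elastic energy is $T|\xi|^2/2$ and its total variation is at most $P|\xi|$.

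Let $\varepsilon=N^{-2}e^{-V/T}$. For $z\in\varepsilon\Z^D$, let $A_z$ be the event $\xi(\varphi)\in z+[0,\varepsilon)^D$. Let $\varphi_z$ be the polygon that starts at $\varphi(p_k)$ and has $\xi=z$. On $A_z$,
\[
\varphi=\varphi_z+\varrho+\beta,
\]
where $\varrho$ is polygonal with $|\xi(\varrho)|\le\varepsilon\sqrt D$, and $\beta$ consists of bridges $\beta_\alpha$ on the mesh intervals.

\emph{The path.} Set $f_-=\varphi_z+2\pi s_{k+1}$ and $f_+=\varphi_z+2\pi s_k$. Let $\chi$ be the polygon whose value at each mesh point is the median of $f_-$, $\omega_t+2\pi m$ and $f_+$. Let $t$ cross $[k-C,k+C]$ for each of at most $P(1+|z|)$ successive values of $m$. Then $\chi$ goes from $f_-$ to $f_+$, with $|\partial_t\chi|\le Pe^{V/T}$. Put $g=\chi-\varphi_z$, continued by $0$ to the left of $\Lambda_k$ and by $2\pi$ to the right. It goes from $2\pi s_{k+1}$ to $2\pi s_k$ and depends on $\varphi$ only through $z$.

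\emph{Its energy.} An increment of a median is at most the largest of the three increments in absolute value. Hence
\[
|\xi(\chi)|^2\le(|z|+PN^{1/4})^2+|\xi(\omega_t)|^2 ,
\]
where $PN^{1/4}$ accounts for the ramps. The bridges drop out of the change of elastic energy, because $g$ is polygonal. The contribution of $\varrho$ to the change of $H/T$ is at most $P(1+|z|)$, by the choice of $\varepsilon$.

In the pinning energy, replace the phase $\theta$ at each impurity by its value at the preceding mesh point. For $\varphi$, $\varphi+g$ and $\omega_t$ the error is at most $PN^{1/3}(1+|z|+\sum_\alpha\sup|\beta_\alpha|)$. Outside the ramps, $\chi$ equals $\varphi_z$ or $\omega_t$ modulo $2\pi$ at every mesh point. The ramps hold at most $C\sqrt N$ impurities. So after the replacement, the pinning energy of $\chi$ is at most that of $\varphi_z$ plus that of $\omega_t$ plus $C\sqrt N$. The term in $w$ changes by at most $C$. Altogether, on $A_z$,
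\[
\frac{H(\varphi+g)-H(\varphi)}T\le\frac{h(t)}T+P\sqrt N+PN^{1/3}\Big(|z|+\sum_\alpha\sup|\beta_\alpha|\Big).
\]

\emph{Summation.} The Cameron--Martin formula and the Cauchy--Schwarz inequality give
\[
\big\langle1_{A_z}\Gamma_{\Lambda_k}(\varphi+g)^{1/2}\big\rangle_k^2\le\av{\Gamma_{\Lambda_k}}_k\,\big\langle1_{A_z}e^{[H(\varphi+g)-H(\varphi)]/T}\big\rangle_k .
\]
By Lemma~\ref{dens}(b), the last average is at most $e_k$ times its Brownian value. For Brownian motion $A_z$ has probability at most $Ce^{-|z|^2/4}$. The bridges are independent of $A_z$ and contribute at most $C^De^{PN^{2/3}}$. So the last average is at most
\[
e_k\exp\big[h(t)/T-|z|^2/4+PN^{1/3}|z|\big].
\]
Write the difference of the two values of $F$ as the integral of its derivative along the path. Then sum over $m$ and $z$, using
\[
\sum_z(1+|z|)\,e^{-|z|^2/8+PN^{1/3}|z|}\le(C/\varepsilon)^De^{PN^{2/3}}\le e_k .
\]
The speed $Pe^{V/T}$ is also absorbed in $e_k$. The Cauchy--Schwarz inequality in $t$ completes the proof.
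\end{proof}

\section{Collective effects}

\subsection{Coupling two chains}

Start two copies $\varphi,\varphi'$ of the Gibbs process at $p_j$, from values $u\le u'\le u+2\pi$. In this section primes label the second copy. Let the copies evolve independently in $y$ until $\varphi'-\varphi$ reaches $0$ or $2\pi$; we then say that they have met. Keep the difference constant afterwards. By periodicity and the strong Markov property, each copy has the correct law. Moreover $0\le\varphi'-\varphi\le2\pi$ everywhere.

By the lower bound in Lemma~\ref{dens}(b), the probability that they have not met at $p_k$ is at most
\[
\pi_{jk}=\prod_{j\le i<k}(1-1/c_i).
\]
We put $\pi_{jk}=1$ for $k\le j$. Distant $N_i$ are independent, so every moment of $\pi_{jk}$ decays exponentially in $k-j$.

Let $\Delta_jF=\av F_j-\av F_{j-1}$, so that $\Var F=\sum_{j=1}^{L+1}\av{(\Delta_jF)^2}$.

\begin{lemma}\label{mart}
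Put $R_L=c_L$. For all $j$ and all integers $\ell\ge1$,
\begin{align}
\av{(\Delta_jF)^2}&\le\Big(c_j\sum_{k\ge j}c_k\pi_{jk}+e_j\sum_{k=1}^LR_k\Big)\av\Gamma,\label{m1}\\
\av{(\Delta_jF)^2}&\le X_j\Big(\ell\av\Gamma+\frac{\Var F}\ell\Big),\qquad X_j=\frac{c_j}\ell\sum_{k=j}^{j+\ell}c_k.\label{m2}
\end{align}
\end{lemma}

\begin{proof}
For $j=L+1$, use (\ref{HS}). For $j\le L$, fix $\varphi$ on $[0,p_{j-1}]$, with final value $a$. Let $q$ be the density of $u=\varphi(p_j)$. Write $\av\cdot_u$ for the average given $u$ as well, and put $f(u)=\av F_u$. At fixed $u$ the segment $[p_{j-1},p_j]$ is independent of the rest. By (\ref{HS}), its fluctuations contribute at most $c_j\av\Gamma$. It remains to bound the variance of $f$ under $q$.

\emph{Reduction to differences of at most $2\pi$.} For $u\in[a,a+2\pi)$ put $q_m=q(u+2\pi m)$ and $g_m=f(u+2\pi m)-f(u)$. By log-concavity, $\sum_{l\ge m}q_l/q_m$ is non-increasing in $m$. Lemma~\ref{dens}(c) therefore gives, for $m\ge0$,
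\[
\sum_{l>m}q_l\le e_j\mu_m,\qquad\mu_m=\min(q_m,q_{m+1}).
\]
Summation by parts yields
\[
\sum_{m>0}q_mg_m^2\le e_j\sum_{m\ge0}\mu_m|g_{m+1}-g_m|\,|g_{m+1}+g_m| .
\]
By the Cauchy--Schwarz inequality, the left side is then at most $4e_j^2\sum\mu_m(g_{m+1}-g_m)^2$. Negative $m$ are treated in the same way. Within the period $[a,a+2\pi)$ we use the two bounds on $q$ in Lemma~\ref{dens}(c). The result is
\begin{equation}\label{hardy}
\Var_qf\le e_j\int[f(u')-f(u)]^2\,{\cal J}(du,du').
\end{equation}
The measure ${\cal J}$ has weight $\min(q(u),q(u'))$ on the line $u'=u+2\pi$ and on the triangle $a\le u\le u'\le a+2\pi$. Both its marginals are at most $Cq$.

\emph{Interpolation.} Fix such a pair $u,u'$. Sample $\varphi$ and $\varphi'$ independently up to $p_j$ with these final values, and couple them afterwards as above. Denote the joint average by ${\sf M}$, and put $\delta_k=\varphi'(p_k)-\varphi(p_k)$. For $j\le k\le L$ define
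\[
\psi_k=\varphi\ \text{ on }[0,p_k],\qquad\psi_k=\varphi'-\delta_k(1-s_k)\ \text{ on }[p_k,L].
\]
Set $\psi_{j-1}=\varphi'$ and $\psi_{L+1}=\varphi$. Then $f(u')-f(u)$ is the sum of the steps ${\sf M}[F(\psi_k)-F(\psi_{k+1})]$. The configurations $\psi_k$ and $\psi_{k+1}$ agree outside $\Lambda_k$, so $F$ may be replaced by $F-\bar F_k$ in step $k$.

Given both copies up to $p_k$, the continuation of $\psi_k$ has a density $r_k$ with respect to the Gibbs law started at $\varphi(p_k)$. This density is a ratio of two values of $Z_k$, times the Boltzmann factor of the shift $\delta_k(1-s_k)$. It depends only on the path over the ramp, and Lemma~\ref{dens} gives $\av{r_k^2}_k\le c_k$.

The first step is thus at most
\[
\av{(F-\bar F_{j-1})^2}_{u'}^{1/2}+c_j\av{(F-\bar F_{j-1})^2}_u^{1/2}.
\]
By (\ref{HS}), its square integrated against ${\cal J}$ is at most $c_j\av\Gamma_{j-1}$. In the same way, every step $k\ge j$ is at most $(c_k\av{\Gamma_{\Lambda_k}}_u)^{1/2}$.

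For $j\le k<L$ we refine this bound by distinguishing three events. If the copies have not met at $p_k$, the same argument gives the contribution $(c_k\pi_{jk}\av{\Gamma_{\Lambda_k}}_u)^{1/2}$. If they have met with difference $0$, then $\psi_k=\psi_{k+1}$. If they have met with difference $2\pi$, then $\psi_k=\varphi+2\pi s_k$ and $\psi_{k+1}=\varphi+2\pi s_{k+1}$. Lemma~\ref{sweep} bounds this last contribution by $(R_k\av{\Gamma_{\Lambda_k}}_u)^{1/2}$. We sum the steps by the Cauchy--Schwarz inequality, using $\sum_k\Gamma_{\Lambda_k}\le2\Gamma$. Inserting the result in (\ref{hardy}) gives (\ref{m1}).

\emph{Stopping early.} If $j+\ell>L$, the unrefined bounds already give (\ref{m2}). Otherwise stop the interpolation at $\psi_k$. The remainder is
\[
|{\sf M}[F(\psi_k)-F(\varphi)]|=|{\sf M}\av{r_k\,\Delta_{k+1}F}_k|\le\big(c_k\av{(\Delta_{k+1}F)^2}_u\big)^{1/2}.
\]
Average over $j\le k<j+\ell$. The square of the averaged remainder is at most $\ell^{-2}\sum_kc_k\cdot\sum_k\av{(\Delta_{k+1}F)^2}_u$. After the remaining thermal averages, the last sum is at most $\Var F$. This proves (\ref{m2}).
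\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\emph{Upper bound.} Sum (\ref{m1}) over $j$. Apart from $R_L=c_L=o(L)$, all coefficients are stationary ergodic sequences of finite mean. The first term of (\ref{m1}) therefore contributes only $O(L)$, and
\[
\limsup\tau_{\max}/L^2\le\E e_k\;\E R_k/T<\infty .
\]
For $0<\eta\le1$ we have $PN^{3/4}\le\eta N+P^4/\eta^3$. Hence $\ln\E e_k$ grows at most as a power of $1/T$. By (\ref{kink}) and (\ref{laplace}), $\ln\E R_k\le(e^\eta+o(1))S(1/T)$. Now let $\eta\to0$.

\emph{Lower bound.} In each cell $l$ without impurities, write the increment of $\varphi$ as $\delta_l+2\pi m_l$ with $|\delta_l|\le\pi$. Condition on the $\delta_l$, on the deviation of $\varphi$ from its chord in these cells, and on all increments in the other cells. By periodicity the windings $m_l$ are then independent. Their weights equal $e^{-K(\delta_l+2\pi m_l)^2/2T}$ up to factors between $e^{-2w/T}$ and $1$. Each winding thus has variance at least $e^{-P}$. If raising $m_l$ by one always changes $F$ by $g_l$, it follows that
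\begin{equation}\label{wind}
\Var F\ge e^{-P}\sum_{l\ \rm empty}g_l^2 .
\end{equation}
For $F=\int\varphi\,dy$ we have $g_l\ge2\pi(L-l)$ and $\Gamma=L$. This gives $a_->0$ at every $T$.

At low temperature, apply Lemma~\ref{cluster} with $\lambda=1/T$. Call a cell strong if it holds a strong cluster and the eleven cells on each side are empty. This changes $p$ only by a constant factor. Let $g$ be a smooth staircase with $g(u+2\pi)=g(u)+1$, whose derivative is at most $\sqrt n$ and is supported within $n^{-1/2}$ of $\pi+2\pi\Z$. Take
\[
F=\sum_{k\ \rm strong}g(\bar\theta_k),
\]
where $\bar\theta_k$ is the average $\bar\theta$ in cell $k$.

In (\ref{wind}), $g_l$ is now the number of strong cells to the right of $l$. Hence $\Var F\ge ce^{-P}p^2L^3$ for large $L$. By Lemmas~\ref{cluster} and \ref{dens}(b), $g'(\bar\theta_k)\ne0$ has thermal probability at most $Ce_ke^{-E_\lambda/T}$. Here $\ln e_k=o(n)$, because $n$ grows exponentially in $1/T$. So $\av\Gamma\le pL\,e^{-E_\lambda/T+o(n)}$. Equations (\ref{tau}) and (\ref{p}) give
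\[
\ln a_-\ge\ln p+E_\lambda/T-o(n)\ge(1-\epsilon-o(1))\,S(1/T).
\]
Since $\epsilon$ is arbitrary, the theorem is proved. \qed

\section{Spectrum of relaxation times}\label{sec:spec}

We now prove Theorem~\ref{T3}. The temperature is fixed, and $k=\lfloor L/2\rfloor$.

\emph{Upper bound.} Let $F$ be the projection of $O-\av O$ on the relaxation times above $\tau\ge1$. Then
\[
W(\tau)=\Var F=\Cov(O,F),\qquad T\av\Gamma\le W(\tau)/\tau .
\]
Inequality (\ref{m2}) extends to this $F$ by density. With $\ell=\lceil\sqrt\tau\,\rceil$ it gives $\av{(\Delta_jF)^2}\le CX_jW(\tau)/\sqrt\tau$. On the other hand $\Delta_jO=0$ for $j>k+1$. For the remaining $j$, the coupling shows that $|\Delta_jO|\le CN_k\pi_{j,k-1}$. Inserting these bounds in $\Cov(O,F)=\sum_j\av{\Delta_jO\,\Delta_jF}$, we find
\[
W(\tau)\le C\tau^{-1/2}\Big(N_k\sum_{j\le k+1}\pi_{j,k-1}X_j^{1/2}\Big)^2 .
\]
The moments of $X_j$ are bounded uniformly in $\ell$, so H\"older's inequality gives $\E W(\tau)\le C\tau^{-1/2}$. For $\tau<1$ this follows from $W\le\Var O$.

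\emph{Coupling of the energy to the winding.} Let $\bar\varphi_l$ be the mean of $\varphi$ on cell $l$, and put $D_i=\bar\varphi_{k+i}-\bar\varphi_{k-i}$ for $i\ge2$. We claim that there is a disorder event of probability at least $c$ on which all the $\Cov(O,D_i)$ have the same sign and modulus at least $c$.

Let cells $k\pm1$ be empty. In cell $k$, put one impurity at the centre $y_0$ and $n$ impurities at each of the points $y_\pm=y_0\pm d$, all of strength $V$. Given the phases on $[y_-,y_+]$, modulo a common multiple of $2\pi$, the mean of $D_i$ is
\[
\varphi(y_+)-\varphi(y_-)+g_+(\theta(y_+))+g_-(\theta(y_-)),
\]
with periodic functions $g_\pm$. By the coupling, each of them varies by at most $2\pi$. On the left we apply the coupling towards decreasing $y$, where the end condition $\varphi(0)\in\pi+2\pi\Z$ is periodic.

The $g_\pm$ are also Lipschitz, uniformly in $i$, $L$ and the outside disorder. Indeed, by the argument of Lemma~\ref{dens}(a), the path up to the middle of the adjacent empty cell has a bounded density with respect to Brownian motion. Two copies started a distance $\delta$ apart therefore meet there, with difference $0$, with probability $1-O(\delta)$. For the same reason, the weights that the two outer parts of the chain give to $\theta(y_\pm)$ vary by at most a constant factor.

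As $n\to\infty$, the phases $\theta(y_\pm)$ concentrate within $O(n^{-1/2})$ of $2\pi\Z$. The energy of the $2n$ impurities depends only on these two phases and stays bounded in mean square. Its covariance with $D_i$ thus tends to zero. Consequently, uniformly in $i$, $L$ and the outside disorder,
\[
\Cov(O,D_i)\to\sigma(d)=\Cov\big(V[1-\cos\theta(y_0)],\,2\pi m\big).
\]
The limit is computed with $\theta(y_-)=0$ and $\theta(y_+)=2\pi m$, summed over $m\in\Z$. The Gaussian weight of $m$ is $\exp[-K(2\pi m-2Qd)^2/4Td]$, and $\theta(y_0)$ tends to $\pi m$ as $d\to0$. The terms $m=0,\pm1$ then dominate and give
\[
\sigma(d)=8\pi V\,e^{-2V/T}e^{-\pi^2K/Td}\,\big[\sinh(2\pi KQ/T)+o(1)\big].
\]
Since $Q\ne0$, we can fix $d$ with $\sigma(d)\ne0$, and then fix a large $n$. The covariances depend continuously on the positions and strengths in cell $k$. This continuity is uniform, because the outside enters only through bounded weights and functions of bounded oscillation. A small neighbourhood of this configuration is the required event.

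\emph{Lower bound.} Take $F=\sum_{i=2}^{\ell+1}D_i$. Then $\Gamma=2\ell$, and the claim gives $\E|\Cov(O,F)|\ge c\ell$.

By the coupling, $\av{D_i}_{k-i-1}$ varies by at most $2\pi$. Changing one later segment $[p_{j-1},p_j]$ changes $\av{D_i}_j$ by at most a constant times one plus the oscillations of the two segments. Hence $\av{(\Delta_jD_i)^2}\le c_j$, and only $2i+2$ of these later increments are non-zero. It follows that $\E\Var D_i\le Ci$ and $\E\Var F\le C\ell^3$.

Splitting $O$ into its slow and fast parts gives
\[
|\Cov(O,F)|\le\big(W(\tau)\Var F\big)^{1/2}+\big(Y\,T\av\Gamma\big)^{1/2},\qquad Y=\int_{(0,\tau]}\tau'\,\nu(d\tau').
\]
We have $Y\le\int_0^\tau W$, so the upper bound gives $\E Y\le C\sqrt\tau$. Averaging over the disorder, we obtain
\[
c\ell\le C\big(\ell^3\,\E W(\tau)\big)^{1/2}+C\tau^{1/4}\ell^{1/2}.
\]
Choose $\ell$ to be a large multiple of $\sqrt\tau$, which is possible when $\tau\le cL^2$. Then $\E W(\tau)\ge c\tau^{-1/2}$.

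Finally, $\Cov(O(t),O(0))=\int_0^\infty W(\tau)\,t\tau^{-2}e^{-t/\tau}d\tau$, and this is at least $W(t)/e$. The bounds therefore carry over to the correlation function. \qed

\section{Conclusions}

Power-law energy relaxation and the absence of a glass transition, suggested by the renormalization group of \cite{EPJB1,EPJB2}, hold for the full strong pinning Hamiltonian at every temperature. The asymptotic exponent is $1/2$, independently of the temperature and of the impurity concentration. Ageing is interrupted at a time of order $L^2$, so the cut-off depends on the length of the chain.

The exponential barrier distribution of the cluster model does not survive. A soliton crosses a loose cluster one impurity at a time, and a barrier $E$ requires of order $E/V$ impurities within a distance of order $\hbar v_F/E$. If barriers are converted into Arrhenius times, Theorem~\ref{T1} gives a tail $\tau^{-\alpha}$ with $\alpha\sim(T/V)\ln\ln\tau$. This resembles a trap model over many decades, but all its moments are finite.

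These are results on the classical continuum chain. The clusters that fix $S(\lambda)$ become arbitrarily dense as $\lambda\to\infty$, so a lattice would eventually cut off Theorem~\ref{T1} and the low-temperature law of Theorem~\ref{T2}. Theorem~\ref{T3} concerns equilibrium fluctuations of a local energy at long times. It does not exclude other effective exponents in an experimental time window or after a quench.

\end{document}
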